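# Real Navier–Stokes flows have complex singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth Navier–Stokes flows are analytic in space, so their Fourier transforms decay at least exponentially. We prove that in general they decay no faster, on $\mathbb T^d$ and $\mathbb R^d$, for every $d\ge2$, even for band-limited data. We also show that the known lower bound $\sqrt{t|\log t|}$ for the radius of analyticity is optimal up to a constant factor.

## 1. The problem and the results

Let $G=\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ or $G=\mathbb R^d$, with $d\ge2$. Consider

$$\partial_tu=\Delta u-\mathbb P\operatorname{div}(u\otimes u)+f,\qquad u(0)=u_0, \tag{NS}$$

where $\mathbb P$ is the Leray projection. A viscosity $\nu$ is restored by $u\mapsto\nu u(x,\nu t)$.

Write $u=\int\hat u(k)e^{ik\cdot x}dk$. On the torus, all frequency integrals mean sums. Put $\|u\|=\int|\hat u|\,dk$, and let $\Pi_J$ be the projection onto $|k|\ge J$. The radius of analyticity is

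$$\delta(u)=\sup\Big\{r\ge0:\int e^{r|k|}|\hat u|\,dk<\infty\Big\}=\liminf_{J\to\infty}\frac{-\log\|\Pi_Ju\|}{J}.\tag{1.1}$$

The radius defined with $L^2$ instead of $L^1$ is no larger, so our upper bounds apply to it too.

**Problem.** When the force is zero or band-limited, is $\delta(u(t))$ finite, or are the solutions entire?

Finiteness underlies the exponential dissipation range predicted by Kraichnan, the Frisch–Morf theory of intermittency [4], and the analyticity-strip method [13]. Competing models propose spectra like $e^{-c|k|^{4/3}}$ or $e^{-c|k|^2}$. See [1] for a discussion.

### Best previous results

- Foias and Temam [3] proved $\delta>0$. Many later works improve the lower bound.
- For $u_0\in H^s(\mathbb R^3)$ and $f=0$,
$$\liminf_{t\to0}\frac{\delta(u(t))}{\sqrt{t|\log t|}}\ge\sqrt{2s-1}.\tag{1.2}$$
Herbst and Skibsted [5] proved this for $1/2<s<3/2$; see also Chemin, Gallagher and Zhang [2]. Li and Zhang [9] refined it and extended it to all $s>1/2$.
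- If the dissipation grows exponentially in $|k|$, solutions are entire (Bardos, Frisch, Pauls, Ray and Titi [1]).
- For Burgers' equation, complex singularities come from the Hopf–Cole formula; see Poláčik and Šverák [11].
- Li and Sinai [8] obtained blow-up of *complex-valued* flows on $\mathbb R^3$ by a renormalization argument with a numerical component.

I know of no earlier proof that $\delta(u(t))<\infty$ at a positive time for any real periodic or finite-energy smooth solution with zero or band-limited force. This account and the references are from memory.

### New results

A *datum* is a pair $p=(u_0,f)$ of real divergence-free fields, where $u_0\in H^s$ for some $s>d/2$, and $f\in L^2$ is time-independent and band-limited. Let $T^*(p)$ be the lifespan of the strong solution.

Call $p$ **non-entire** if the set of $t\in(0,T^*)$ at which $u(\cdot,t)$ extends to an entire function has Hausdorff dimension zero. At all other times $\delta(u(t))<\infty$.

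**Theorem 1.** There is a real divergence-free field $w$ such that, in every finite-dimensional vector space of data containing $(w,0)$, Lebesgue-almost every datum is non-entire. On $\mathbb T^d$, $w$ is a mean-zero trigonometric polynomial. On $\mathbb R^d$, $\hat w\in C_c^\infty$.

In particular, non-entire initial values are dense in $H^s$, and almost every multiple of $w$ is non-entire. On $\mathbb T^d$, for every large $K$, almost every trigonometric polynomial datum of degree at most $K$ satisfies

$$-\infty<\limsup_{|k|\to\infty}|k|^{-1}\log|\hat u(k,t)|<0$$

outside a set of times of dimension zero. Some data must be excepted, since shear flows are entire.

**Theorem 2.** There is $C_G$, depending only on $G$, such that for every $s>d/2$ some real $u_0\in H^s(G)$, with $f=0$, satisfies
$$\liminf_{t\to0}\frac{\delta(u(t))}{\sqrt{t|\log t|}}\le C_G\sqrt s .$$

Thus (1.2) has the optimal order in $t$, and also in $s$ as $s\to\infty$.

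**Theorem 3.** On $\mathbb T^d$, let $u$ be a global, unforced, mean-zero solution with non-entire datum and $\|u(t)\|\to0$. Then
$$\liminf_{t\to\infty}\frac{\delta(u(t))}t\ge1,\qquad \frac1T\int_T^{2T}\delta(u(t))\,dt=O(T).$$

The lower bound here is standard, and the upper bound is new. Global existence and decay are automatic for $d=2$ and for small data.

### Method

Kaligotla and Lototsky [7] study the Wick–Burgers equation by making the amplitude of the data complex. They expand in that amplitude and bound the resulting triangular system, the *propagator*, by Catalan numbers. They then use zeros of the Hopf–Cole function to show that the sum is not entire.

We follow this plan. Section 4 gives a Catalan bound for a Navier–Stokes propagator, with one-sided spectra as in [8]. Section 3 replaces Hopf–Cole by a stability theorem for an explicit pole, using topological shooting in the style of Ważewski and Merle–Zaag [10]. Section 5 returns to real amplitudes by a Hartogs-type argument.

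## 2. Complex data and complex time

Let $\mathcal A$ be the Banach space of complex divergence-free fields with $\|u\|<\infty$. Let $\mathcal P$ be the space of pairs $(u_0,f)\in\mathcal A^2$ with $\hat f$ supported in a fixed ball. Put $\mathbb H=\{\operatorname{Re}t>0\}$.

For $t\in\mathbb H$ and $z\in\mathbb C^d$, let $T_r$ be the Fourier multiplier $e^{-rt|k|^2+irz\cdot k}$. Consider, for $U\in C([0,1];\mathcal A)$,

$$U(r)=T_ru_0+t\int_0^rT_{r-r'}\big[f(\cdot+r'z)-\mathbb P\operatorname{div}(U\otimes U)(r')\big]dr'.\tag{2.1}$$

For $z=0$ this is (NS) along the segment $[0,t]$. Let $\mathcal D$ be the set of $(p,t)$ for which it is solvable with $z=0$, and put $u(t;p)=U(1)$.

For a real datum and $t>0$, we have $(p,t)\in\mathcal D$ exactly when $t<T^*(p)$. Indeed, $H^s\subset\mathcal A\subset L^\infty$, and strong solutions continue while bounded.

**Lemma 4.**

(a) $\mathcal D$ is open and $u:\mathcal D\to\mathcal A$ is holomorphic. If $\|u_0\|,\|f\|\le M$, $|\arg t|\le\theta<\pi/2$, and $|t|$ is small in terms of $M,\theta$, then $(p,t)\in\mathcal D$ and $\|u(t;p)\|\le2M$.

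(b) $\mathcal D\cap(\mathcal C\times\mathbb H)$ is connected for every convex $\mathcal C\subset\mathcal P$.

(c) $u(x,t;p)$ extends holomorphically to a neighbourhood of $\mathbb R^d\times\mathcal D$.

*Proof.* The norm is submultiplicative. The operators $T_r$ and $\sqrt r\,T_r\mathbb P\operatorname{div}$ are bounded for $0<r\le1$, locally uniformly in $(t,z)$. So the right side of (2.1) is holomorphic in $(U,p,t,z)$.

Its $U$-derivative is a Volterra operator with kernel $O((r-r')^{-1/2})$, and therefore has spectral radius zero. This gives uniqueness, since the difference of two solutions is fixed by the derivative at their midpoint. By the implicit function theorem, solvability is an open condition and $U$ is holomorphic in $(p,t,z)$.

For $z=0$ the bilinear term has norm $O(|t|/\sqrt{\operatorname{Re}t})$, so contraction gives the rest of (a).

For (b), note that $(p,t)\in\mathcal D$ implies $(p,rt)\in\mathcal D$ for $0<r\le1$. Given two points, shrink both times and then join the points using (a).

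For (c), we use the parameter trick of Masuda and Angenent. For real $z$, the solution of (2.1) is the solution for $z=0$ translated by $rz$. Hence $U(1)$, evaluated at the origin, is the required extension in the variable $z$. ∎

## 3. A pole that entire solutions cannot approximate

Write points as $(x,y)\in\mathbb R^n\times\mathbb R$, with $n=d-1$, and write $u=(u^h,v)$. Suppose $u$ is holomorphic near $x=0$, divergence-free, and equivariant under $O(n)$ acting on $x$. Then $v$ depends on $x$ only through $q=x\cdot x$, and $u^h$ is $x$ times a function of $(q,y,t)$. Put

$$E=2q\partial_q,\qquad L=4q\partial_q^2+2(n+2)\partial_q,$$

$$F(q,y,t)=-\int_0^1v(\theta\sqrt q\,\mathbf e_1,y,t)\,\theta^{n-1}d\theta.\tag{3.1}$$

Then $v=-(E+n)F$, and incompressibility gives $u^h=xF_y$. Hence $\partial_yu^h-\nabla_xv=x\Omega$, where $\Omega=F_{yy}+LF$.

The vorticity 2-form is $\frac12\Omega\,dy\wedge dq$. The flow moves $(q,y)$ with velocity $(2qF_y,v)$, whose planar divergence is $(2-n)F_y$. Also $\Delta(x\Omega)=x(\Omega_{yy}+L\Omega)$. The unforced vorticity equation is therefore

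$$\Omega_{yy}+L\Omega-\Omega_t=F_y\,(E+2-n)\Omega-\Omega_y\,(E+n)F,\qquad\Omega=F_{yy}+LF.\tag{3.2}$$

It has the stagnation-point solution
$$F=\frac cy,\qquad c=\frac6{2n-1}.$$
For $d=2$ this is the classical flow with stream function $6x/y$.

**Proposition 5.** Let $0<r<|y_0|$ and $t_0\in\mathbb C$. No sequence of solutions of (3.2), holomorphic on $\mathbb C^2\times\{|t-t_0|<r\}$, converges to $c/y$ locally uniformly on
$$\mathbb C\times\{|y-y_0|<r\}\times\{|t-t_0|<r\}.$$

*Proof.* Suppose there is such a sequence. The substitution $F\mapsto y_0F(y_0^2q,y_0y,t_0+y_0^2t)$ preserves (3.2) and $c/y$. So, after changing $r$, we may assume $y_0=1$ and $t_0=0$. Let $F$ be a member of the sequence.

**Step 1: similarity variables.** For small $a\in\mathbb C$ and $\tau\ge0$, put
$$s=(1-a)e^{-\tau},\qquad \Phi(\tau,\rho,\sigma)=sF(s^2\rho,\,a+s,\,s^2\sigma).$$
Let $D=\partial_\tau+2\rho\partial_\rho+2\sigma\partial_\sigma$, and let $E,L$ now act in $\rho$. Since $\partial_y(s^{-k}\Gamma)=-s^{-k-1}(D+k)\Gamma$, equation (3.2) becomes

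$$(D+3)(D+4)\Theta+(L-\partial_\sigma)\Theta=(D+3)\Theta\cdot(E+n)\Phi-(D+1)\Phi\cdot(E+2-n)\Theta,$$

where $\Theta=(D+1)(D+2)\Phi+L\Phi$.

Write $\Phi=c+\phi$ and $\Theta=2c+\omega$, so that $\omega=(D+1)(D+2)\phi+L\phi$. Put
$$\beta=7-nc\in[1,4),\qquad Q=D^2+\beta D+cE.$$
Using $(2n-1)c=6$, we obtain
$$Q\omega-6\big[(\beta-3)D+4+cE\big]\phi=(\partial_\sigma-L)\omega+\mathcal N,$$
$$\mathcal N=(D+3)\omega\cdot(E+n)\phi-(D+1)\phi\cdot(E+2-n)\omega.$$
The square bracket equals $Q-(D-1)(D+4)$. Also $(D+1)(D+2)=(D-1)(D+4)+6$. So the equation factors:

$$(D-1)(D+4)(Q+6)\phi=H,\qquad H:=(\partial_\sigma-L)\omega-QL\phi+\mathcal N.\tag{3.3}$$

Expand $\phi=\sum\phi_{jl}(\tau)\rho^j\sigma^l$ and put $m=j+l$. On this monomial $D=\partial_\tau+2m$ and $E=2j$. Thus $\prod_{i=0}^3(\partial_\tau-\mu_i)\phi_{jl}=H_{jl}$, with

$$\mu_{0,1}=-2m-\tfrac\beta2\pm \mathrm i\sqrt{6+2cj-\beta^2/4},\qquad\mu_2=-4-2m,\qquad\mu_3=1-2m.$$

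All roots satisfy $|\mu_i|\le C(1+m)$. With the single exception $\mu_3=1$ at $m=0$, they also satisfy
$$\operatorname{Re}\mu_i\le-(1+m)/2.\tag{3.4}$$

**Step 2: norms.** For $R\ge1$ define
$$|g|_k=\sum_{j,l}\frac{R^m}{l!}(1+m)^k|g_{jl}|,\qquad X_0=\sum_{i=0}^3|\partial_\tau^i\phi|_{3-i},\qquad X_1=\sum_{i=0}^3|\partial_\tau^i\phi|_{4-i}.$$
The function $\phi$ is entire in $\rho$ and holomorphic near $\sigma=0$. By Cauchy's estimates and the factor $1/l!$, these series converge locally uniformly in $\tau$, as do those with more $\tau$-derivatives.

Since $L\rho^j=2j(2j+n)\rho^{j-1}$, we have, with constants independent of $R$,
$$|gh|_0\le|g|_0|h|_0,\qquad|Eg|_k\le2|g|_{k+1},\qquad|Lg|_k+|\partial_\sigma g|_k\le CR^{-1}|g|_{k+2}.$$
Each linear term of $H$ contains $L$ or $\partial_\sigma$, has total order at most four in this counting, and has at most two $\tau$-derivatives. Each factor in $\mathcal N$ has order at most three. Therefore

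$$|H|_0\le C(R^{-1}X_1+X_0^2),\qquad|H_{00}|\le C(R^{-1}X_0+X_0^2).\tag{3.5}$$

The second bound follows from the first because $H_{00}$ involves only coefficients with $m\le2$.

**Step 3: one unstable direction.** For each $(j,l)$ set
$$z_0=(1+m)^3\phi_{jl},\qquad z_{i+1}=\frac4{1+m}(\partial_\tau-\mu_i)z_i\quad(i=0,1,2).$$
Then
$$z_i'=\mu_iz_i+\tfrac{1+m}4z_{i+1}\quad(i\le2),\qquad z_3'=\mu_3z_3+64H_{jl}.$$

Let $b$ be the variable $z_3$ for $(j,l)=(0,0)$. Let $S_0$ be the sum of $\frac{R^m}{l!}|z_i|$ over all the other variables. Let $S_1$ be the same sum with an extra factor $1+m$.

The map from $\big((1+m)^{3-i}\partial_\tau^i\phi_{jl}\big)_i$ to $(z_i)_i$ is triangular, with diagonal entries $4^i$ and uniformly bounded entries. Hence $X_0\asymp S_0+|b|$ and $X_1\asymp S_1+|b|$, uniformly in $R$.

The function $S_0$ is locally Lipschitz. By (3.4), almost everywhere,
$$S_0'\le-\tfrac14S_1+\tfrac14|b|+64|H|_0.$$
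Fix $R$ large. By (3.5), for all sufficiently small $\varepsilon>0$, the condition $S_0+|b|\le4\varepsilon$ implies
$$64|H|_0\le\tfrac1{16}(S_1+|b|),\qquad 64|H_{00}|\le\tfrac1{16}(S_0+|b|).$$
Under that condition, therefore,

$$S_0'\le-\tfrac3{16}S_0+\tfrac5{16}|b|,\qquad|b'-b|\le\tfrac1{16}(S_0+|b|).\tag{3.6}$$

These choices do not depend on $F$ or $a$.

**Step 4: initial values.** For the function $c/y$ itself,
$$\phi=-\frac{ca}{a+s}=-cae^\tau+O(a^2)\quad\text{near }\tau=0.$$
Only $(j,l)=(0,0)$ occurs. At $\tau=0$ we have $z_{i+1}=4(1-\mu_i)z_i+O(a^2)$, and $|4(1-\mu_i)|\ge6$ for $i\le2$. So for a constant $\gamma\ne0$,
$$b=\gamma a+O(a^2),\qquad S_0\le|\gamma a|/5+O(|a|^2).$$
Fix a small $\varepsilon<c/2$ for which $S_0\le\varepsilon/2$ and $|b-\gamma a|\le\varepsilon/2$ on the disc $\mathbb D=\{a:|\gamma a|\le2\varepsilon\}$.

The value $\tau=0$ corresponds to $y=1$ for every $a$. Along our sequence, $\Phi$ therefore converges uniformly for $a\in\mathbb D$, $|\rho|\le2R$, and small complex $\tau,\sigma$. Cauchy's estimates give convergence in the norm $X_0$ at $\tau=0$. We may thus fix a member $F$ with

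$$S_0(0)<\varepsilon,\qquad|b(0)-\gamma a|<\varepsilon\qquad\text{for all }a\in\mathbb D.\tag{3.7}$$

**Step 5: shooting.** Let $\tau(a)=\inf\{\tau\ge0:|b|\ge\varepsilon\}$. By (3.6) and continuity, $S_0\le5\varepsilon/3$ up to time $\tau(a)$.

Since $F$ is holomorphic at $y=a$,
$$\phi_{00}=sF(0,a+s,0)-c\to-c\quad\text{as }\tau\to\infty.$$
But $|\phi_{00}|\le S_0$ and $2\varepsilon<c$. Hence $\tau(a)<\infty$.

If $|b|=\varepsilon$ at time $\tau(a)$, then (3.6) gives $|b|'\ge\varepsilon-3\varepsilon/16>0$ there. If $|b(0)|>\varepsilon$, then $\tau(\cdot)=0$ near $a$. As $b$ is smooth in $(\tau,a)$, the function $\tau(a)$ is continuous.

So $a\mapsto b(\tau(a),a)$ is continuous and has no zero on $\mathbb D$. On $\partial\mathbb D$, (3.7) shows that $\tau(a)=0$ and that this map has winding number one. This is a contradiction. ∎

## 4. The propagator and the Catalan bound

**Proposition 6.** There are a band-limited $W\in\mathcal A$ and a half-disc $B=\{t\in\mathbb H:|t|<t_*\}$ such that the unforced solution with initial value $W$ exists for $t\in B$ but has no holomorphic extension to $\mathbb C^d\times B$. On $\mathbb T^d$, $W$ has mean zero. On $\mathbb R^d$, $\hat W\in C_c^\infty$.

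Moreover, the solution with initial value $\zeta W$ has Taylor series $\sum_{m\ge1}\zeta^mW_m(t)$, which represents it at $\zeta=1$ for $t\in B$. For some constants $C,K$,
$$\|W_m(t)\|\le C^m|t|^{m-1}\quad(t\in\mathbb H),\qquad\operatorname{supp}\hat W_m\subset\{m\le|k|\le Km\}.\tag{4.1}$$

*Proof.* A planar solution is also a solution on $\mathbb T^d$. So it suffices to treat $\mathbb T^2$ and $\mathbb R^d$. Write $k=(\xi,\eta)$, dual to $(x,y)$.

**Step 1: the data.** On $\mathbb T^2$ let $g(x)=\sin x$. On $\mathbb R^d$ let $g(x)=xg_0(x)$, where $\hat g_0$ is smooth, radial and supported in the unit ball, and $g_0(0)=1$. In both cases $\operatorname{div}g(0)=n$.

For small $\lambda>0$, choose $\chi\in C_c^\infty(1,\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $[2,\lambda^{-2}]$. Put
$$\psi_0(y)=-\mathrm ic\int\chi(\eta)e^{\mathrm i\eta y}d\eta,\qquad u_0=(g\,\psi_0',\ -\psi_0\operatorname{div}g).$$
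This field is divergence-free and $O(n)$-equivariant.

For $\operatorname{Im}y>0$, both $\lambda\int_0^\infty e^{\mathrm i\lambda\eta y}d\eta$ and $\lambda\sum_{\eta\ge1}e^{\mathrm i\lambda\eta y}$ tend to $\mathrm i/y$. Hence
$$\lambda\psi_0(\lambda y)\to c/y\qquad(\lambda\to0).\tag{4.2}$$

**Step 2: the Catalan bound.** The propagator is
$$u_1=e^{t\Delta}u_0,\qquad u_m=-\sum_{\substack{i+j=m\\ i,j\ge1}}\int_0^te^{(t-t')\Delta}\mathbb P(u_i\cdot\nabla u_j)(t')\,dt'.$$
Each $u_m$ is equivariant and band-limited, with spectrum in $|\xi|\le m\le\eta$. Write $e_r(\eta)=\eta^r/r!$. We claim that for $\operatorname{Re}t\ge0$,

$$\int|\hat u_m(\xi,\eta,t)|\,d\xi\le B_m|t|^{m-1}e_{2m-1}(\eta),\tag{4.3}$$

where
$$B_1=2c\int|\hat g|,\qquad B_m=9\sum_{i+j=m}B_iB_j.$$

The case $m=1$ is immediate. For the induction, incompressibility gives
$$|\hat u_i(k')\cdot k''|=\Big|\hat u_i^h(k')\cdot\Big(\xi''-\frac{\eta''}{\eta'}\xi'\Big)\Big|\le\Big(j+i\frac{\eta''}{\eta'}\Big)|\hat u_i(k')|$$
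when $k''$ is in the spectrum of $u_j$. Convolution on $(0,\infty)$ satisfies $e_a*e_b=e_{a+b+1}$. The relevant convolution is therefore at most
$$j\,e_{2i-1}*e_{2j-1}+\frac{2ij}{2i-1}\,e_{2i-2}*e_{2j}\le3(m-1)e_{2m-1}.$$

On the torus, a discrete convolution is at most the integral plus the maximum of the integrand, because the integrand is unimodal. By the binomial theorem this maximum is at most $e_{2m-2}(\eta)$. For $\eta\ge m$ we have $e_{2m-2}(\eta)\le2e_{2m-1}(\eta)$, so we lose at most a factor of three.

The heat and Leray multipliers have norm at most one, and the time integral contributes $1/(m-1)$. This proves (4.3). In terms of Catalan numbers,
$$B_m=9^{m-1}B_1^m\,\mathrm{Cat}_{m-1}\le B_1(36B_1)^{m-1}.$$
These bounds do not depend on $\lambda$.

**Step 3: summation.** The vertical component satisfies $|\hat v_m|\le(m/\eta)|\hat u_m|$. It therefore obeys (4.3) with $e_{2m-2}$ in place of $e_{2m-1}$.

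For $Y>0$ we have $e_r(\eta)\le(2/Y)^re^{Y\eta/2}$. So in both geometries
$$\int_{\eta\ge1}e_r(\eta)e^{-Y\eta}d\eta\le(2/Y)^{r+1}.$$
Hence, for $|\operatorname{Im}x|\le1$ and $Y=\operatorname{Im}y>0$,
$$|u_m|\le e^mB_m|t|^{m-1}(2/Y)^{2m},\qquad|v_m|\le e^mB_m|t|^{m-1}(2/Y)^{2m-1}.\tag{4.4}$$

Put $A^2=288eB_1$. The series $u=\sum u_m$ converges geometrically for $Y\ge A\sqrt{|t|}$, and its sum solves the vorticity equation in the interior of this region. There,

$$|v|\le C/Y,\qquad|v(t)-v(0)|\le C|t|/Y^3,\tag{4.5}$$

uniformly in $\lambda$. For the term $m=1$ in the second bound, use $|e^{-t|k|^2}-1|\le2|t|\eta^2$.

**Step 4: the small-scale limit.** Let $F^\lambda$ be the function (3.1) associated with $\lambda u(\lambda x,\lambda y,\lambda^2t)$. It solves (3.2) on
$$|q|<\lambda^{-2},\qquad\operatorname{Im}y>A,\qquad t\in\mathbb H,\quad|t|<1.$$
It satisfies both bounds (4.5), since they are scale invariant.

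By Montel's theorem, every sequence $\lambda\to0$ has a subsequence along which $F^\lambda$ converges locally uniformly. The limit is bounded and entire in $q$, so it is a function $\psi(y,t)$. By (4.2) and (4.5),
$$|\psi|\le C/Y,\qquad|\psi-c/y|\le C|t|/Y^3.$$
We show that $\psi=c/y$.

For functions independent of $q$, equation (3.2) says that
$$\psi_t-\psi_{yy}-n\psi\psi_y-(n+1)\int_y^{y+\mathrm i\infty}\psi_y^2\tag{4.6}$$
has zero second $y$-derivative. By Cauchy's estimates, (4.6) tends to zero as $Y\to\infty$. So it vanishes. The same holds for $c/y$.

For real $0<t<1$, put $h=\psi-c/y$ and
$$M(t)=\sup_{Y\ge2A}(|h|+|h_y|).$$
Then $M(t)\le Ct$. Since $|\psi_y|\le CY^{-2}$ for $Y\ge2A$, subtracting the two equations gives $|h_t-h_{yy}|\le CM(t)$ there.

Duhamel's formula for bounded solutions of the heat equation, applied on each horizontal line, yields
$$M(t)\le C\int_0^t(t-t')^{-1/2}M(t')\,dt'.$$
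Thus $M=0$, and $\psi=c/y$ everywhere by the identity theorem. Consequently $F^\lambda\to c/y$.

**Step 5: conclusion.** Apply Proposition 5 with $y_0=2\mathrm iA$ and $t_0=1/2$. For small $\lambda$, the function $F^\lambda$ has no holomorphic extension to $\mathbb C^2\times\{t\in\mathbb H:|t|<1\}$. By (3.1), $u$ has no holomorphic extension to $\mathbb C^d\times B$, where $t_*=\lambda^2$.

Fix such a $\lambda$ and put
$$W(x,y)=u_0(x,y+2\mathrm iA\lambda),\qquad W_m(x,y,t)=u_m(x,y+2\mathrm iA\lambda,t).$$
The proof of (4.4) bounds the Fourier $L^1$ norms. It gives the estimate in (4.1) and absolute convergence in $\mathcal A$, uniformly on $B$. So the sum solves (2.1) with $z=0$ and $f=0$. The support statement in (4.1) follows by induction from the propagator. ∎

## 5. From complex to real data

We use the following compactness theorem [6, Theorem 4.1.9]. On a connected open set, a sequence of subharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$.

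We also use the fact that a polar subset of $\mathbb C$ carries no nonzero measure of finite logarithmic energy [12]. In particular, a polar subset of $\mathbb R$ has length zero.

**Lemma 7.** Let $h_j$ be plurisubharmonic and locally uniformly bounded above on a connected open set $\mathcal U\subset\mathbb C^M$. Suppose $h_j$ does not tend to $-\infty$ locally uniformly. Then
$$Z=\{x\in\mathcal U\cap\mathbb R^M:h_j(x)\to-\infty\}$$
has Lebesgue measure zero. If $M=1$, it has Hausdorff dimension zero.

*Proof.* Suppose not. Then the Borel set $Z$ has positive $\mathfrak m$-measure, where $\mathfrak m$ is Lebesgue measure or, in the second case, a Frostman measure of finite logarithmic energy. By Egorov's theorem, $h_j\to-\infty$ uniformly on a compact set $Z_0\subset Z$ with $\mathfrak m(Z_0)>0$.

Choose a subsequence $h_{j_i}$ that is bounded in $L^1_{\rm loc}$ and satisfies $h_{j_i}\le-2^i$ on $Z_0$. Then $h=\sum2^{-i}h_{j_i}$ is plurisubharmonic and locally integrable, and equals $-\infty$ on $Z_0$. For $M=1$ this is impossible.

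For general $M$, we show by induction that a plurisubharmonic function equal to $-\infty$ on a real set of positive measure in a polydisc is identically $-\infty$ there. By Fubini and the case $M=1$, we have $h(x',\cdot)\equiv-\infty$ for a set of real $x'$ of positive measure. Now fix the last complex coordinate and apply the induction hypothesis. This contradicts local integrability. ∎

**Proof of Theorem 1.** Let $V$ be a finite-dimensional space of real data, with complexification $V_{\mathbb C}$. By Lemma 4, the set $\mathcal D_V=\mathcal D\cap(V_{\mathbb C}\times\mathbb H)$ is open and connected. By Lemma 4(c) and Cauchy's estimates, the functions
$$h_\alpha(p,t)=\frac1{|\alpha|}\log\frac{|\partial_x^\alpha u(0,t;p)|}{\alpha!},\qquad\alpha\ne0,$$
are plurisubharmonic and locally uniformly bounded above on $\mathcal D_V$.

The real-analytic field $u(\cdot,t;p)$ is entire exactly when $h_\alpha(p,t)\to-\infty$ as $|\alpha|\to\infty$. Consider the condition

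$$h_\alpha\text{ does not tend to }-\infty\text{ locally uniformly on }\mathcal D_V.\tag{$*$}$$

Assume $(*)$. By Lemma 7 and Fubini, almost every $p\in V$ has a time in $(0,T^*(p))$ at which its solution is not entire. For such a $p$, apply Lemma 7 again on the connected set $\{t:(p,t)\in\mathcal D\}$. The times at which the solution is entire then have dimension zero. So $(*)$ implies that almost every $p\in V$ is non-entire.

Let $V_0$ be spanned by $(\operatorname{Re}W,0)$ and $(\operatorname{Im}W,0)$. It satisfies $(*)$, because otherwise the spatial Taylor series would extend the solution of Proposition 6 to $\mathbb C^d\times B$.

Choose a non-entire $(w,0)\in V_0$. Every $V$ containing $(w,0)$ then satisfies $(*)$. ∎

**Corollary 8.** On every $G$, including $\mathbb T^2$ and $\mathbb R^2$, some complex band-limited initial value produces finite-time blow-up for unforced (NS).

*Proof.* Choose $t>0$ at which the solution starting from $w$ is not entire. Suppose the solution starting from $w(\cdot+z)$ existed up to time $t$ for every $z\in\mathbb C^d$. By Lemma 4(a), its value at the origin at time $t$ would be entire in $z$. For real $z$ this value is $u(z,t;w)$, a contradiction. ∎

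## 6. Rates

**Lemma 9.** Let $h\le0$ be subharmonic.

(a) If its domain is $\{|z|<4\}$ and $|z_0|\le1$, then $\int_{-2}^2|h(x)|\,dx\le C|h(z_0)|$.

(b) If its domain is $\mathbb H$ and $0<t_1\le T$, then $T^{-1}\int_T^{2T}|h(t)|\,dt\le C(T/t_1)|h(t_1)|$.

*Proof.* We may assume $h\not\equiv-\infty$. By the Riesz decomposition [12], $-h$ is a nonnegative harmonic function plus the Green potential of a positive measure. Harnack's inequality handles the harmonic part. It remains to check the inequalities for the Green function $\mathcal G(\cdot,\zeta)$, uniformly in $\zeta$.

In the disc, $\int_{-2}^2\mathcal G(x,\zeta)\,dx\le C(4-|\zeta|)\le C'\mathcal G(z_0,\zeta)$.

In $\mathbb H$, scale to $t_1=1$. For $x>0$,
$$\mathcal G(x,\zeta)=\frac12\log\Big(1+\frac{4x\operatorname{Re}\zeta}{|x-\zeta|^2}\Big),\qquad\mathcal G(1,\zeta)\ge\frac{2\operatorname{Re}\zeta}{|1+\zeta|^2}.$$
We have $\int_1^2\mathcal G(x,\zeta)dx\le C\operatorname{Re}\zeta/|1+\zeta|^2$. To see this, use $\log(1+a)\le a$ when $\zeta$ is at distance at least $1/2$ from $[1,2]$, and integrability of the logarithm otherwise. Scaling gives
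$$\frac1T\int_T^{2T}\mathcal G(x,\zeta)\,dx\le\frac{CT\operatorname{Re}\zeta}{|T+\zeta|^2}\le CT\,\mathcal G(1,\zeta).\qquad∎$$

### Proof of Theorem 2

By (4.1), for some $C\ge1$ the functions
$$h_m(t)=m^{-1}\log\|W_m(t)\|-\log(C|1+t|)$$
are subharmonic and nonpositive on $\mathbb H$. They do not tend to $-\infty$ locally uniformly. Otherwise the support bound in (4.1) would make $\sum W_m$ holomorphic on $\mathbb C^d\times\mathbb H$.

By Lemma 7, a subsequence is bounded at some $t_1>0$. Lemma 9(b) and Fatou's lemma give a constant $C_1$ such that every interval $[T,2T]$, with $T$ large, contains a time $\tau$ satisfying

$$\|W_m(\tau)\|\ge e^{-C_1Tm}\quad\text{for infinitely many }m.\tag{6.1}$$

The constants $C_1,C_2,C_3$ in this proof do not depend on $s$.

For large $j$, put $N=2^j$ and $T=(s+2)\log N$. Choose $\tau$ as in (6.1), and set
$$t_j=\tau/N^2,\qquad W^j(x)=e^{-T}NW(Nx).$$
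Then $\|W^j\|_{H^s}\le C_s2^{-j}$. Define the real random field
$$u_0=\theta_0\sum_j\big(\theta_j\operatorname{Re}W^j+\theta_j'\operatorname{Im}W^j\big)\in H^s.$$
The coefficients are independent, with $\theta_0$ uniform on $[1,2]$ and the others uniform on $[-1,1]$.

Fix $j$ and condition on all coefficients except $\theta_0,\theta_j,\theta_j'$. Then
$$u_0=z_0\bar u+z_1\operatorname{Re}W^j+z_2\operatorname{Im}W^j.$$
Here $\bar u$ is a fixed field, uniformly bounded in $\mathcal A$, and $z=\theta_0(1,\theta_j,\theta_j')$ takes values in $[-2,2]^3$ with density at most one.

Now allow complex $z$ with all $|z_i|<4$. By Lemma 4(a), for large $j$ the solution exists up to $t_j$, with norm at most some fixed $M$. Thus
$$H_m(z)=\frac1{Nm}\log\frac{\|\Pi_{Nm}u(t_j)\|}{M}$$
is plurisubharmonic and nonpositive on this polydisc.

At $z=(0,\zeta,\mathrm i\zeta)$ the initial value is $\zeta W^j$. By scaling, the coefficient of $\zeta^m$ in $u(t_j)$ is $e^{-Tm}NW_m(N\cdot,\tau)$, and $\Pi_{Nm}$ leaves it unchanged. Cauchy's inequality and (6.1) give, for infinitely many $m$,
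$$\max_{|\zeta|=1}H_m(0,\zeta,\mathrm i\zeta)\ge-C_2T/N.$$

Apply Lemma 9(a) successively in the three variables. For these $m$,
$$\int_{[-2,2]^3}|H_m|\le C_3T/N.$$
By (1.1) and Fatou's lemma, and after removing the conditioning,
$$\mathbb E\,\delta(u(t_j))\le C_3T/N\le C_3\sqrt{s+2}\,\sqrt{t_j|\log t_j|}.$$
The last step uses $t_j\ge T/N^2$ and $|\log t_j|\ge\log N$, valid for large $j$.

Fatou's lemma in $j$ now gives a realization with
$$\liminf_{j\to\infty}\frac{\delta(u(t_j))}{\sqrt{t_j|\log t_j|}}\le C_3\sqrt{s+2}\le C_3\sqrt{3s}.\qquad∎$$

### Proof of Theorem 3

Along a ray $t=T+re^{\mathrm i\theta}$ with $|\theta|<\pi/2$, and for $\gamma\ge0$, put
$$Z_i(r)=\sum_k|k|^ie^{\gamma r|k|}|\hat u(k,t)|,\qquad i=0,1.$$
Since $|k|^2\ge|k|\ge1$ on the spectrum, (NS) gives
$$Z_0'\le-(\cos\theta-\gamma-Z_0)Z_1.\tag{6.2}$$
For $\gamma>0$, we apply this first with the weight $e^{\gamma r\min(|k|,J)}$ and then let $J\to\infty$ in the resulting bound.

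Take $\theta=0$, $\gamma<1$ and $T$ large. Then $Z_0$ stays bounded, so $\delta(u(t))\ge\gamma(t-T)$. This proves the lower bound. Taking $\gamma=0$ gives $\|u(T)\|\le Ce^{-T/2}$.

By (6.2) with $\gamma=0$ and Lemma 4, $u$ extends holomorphically, with $\|u\|\le1$, to each sector
$$\{T+re^{\mathrm i\theta}:r>0,\ \cos\theta>\|u(T)\|\}.$$
These extensions agree, since any two sectors meet in a convex set containing a real half-line.

For large $T_0$, the map $t(\zeta)=T_0+\zeta+\sqrt\zeta$ sends $\mathbb H$ into the union of the sectors. Indeed, $\operatorname{Re}t\ge T_0+\sqrt{|\zeta|/2}$, so $|t|\le C(\operatorname{Re}t)^2$. With $T=\frac12\operatorname{Re}t$ we get
$$\cos\arg(t-T)\ge\frac1{CT}>\|u(T)\|.$$

Therefore the functions $J^{-1}\log\|\Pi_Ju(t(\zeta))\|$ are subharmonic and nonpositive on $\mathbb H$. Since the datum is non-entire, a subsequence is bounded at some $\zeta_1>0$. Lemma 9(b), (1.1) and Fatou's lemma give
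$$\int_T^{2T}\delta(u(t(\zeta)))\,d\zeta=O(T^2).$$
Finally, $t'(\zeta)\to1$ as $\zeta\to\infty$, and $[T,2T]\subset t([T/2,2T])$ for large $T$. A change of variables proves the upper bound. ∎

## 7. Scope

The degree of $w$ and the constant $C_G$ are not computed. Theorem 1 does not decide a prescribed datum, such as the Taylor–Green vortex, and it does not rule out the exceptional times. The singularities of the real flows lie at complex points, so nothing is claimed about blow-up of real solutions.
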